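\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{thmblank}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{remblank}{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\os}{\overline{s}}
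\newcommand{\inc}{\subseteq}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title[Characterizing ordinary abelian varieties]{A short proof of the effective characterization of ordinary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Baudin's characterization of ordinary abelian varieties, and remove its separability hypothesis: if a normal proper variety $X$ in positive characteristic has $S^0(X,\omega_X)\neq 0$, $P_2(X)=1$ and $b_1(X)=2\dim X$, then its Albanese morphism is birational and $\Alb(X)$ is ordinary.

Along the way we recover his result that the first two conditions alone make $\Alb(X)$ ordinary and the Albanese morphism surjective with connected fibers.
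\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, three numerical invariants are enough to recognize an abelian variety up to birational equivalence.

\begin{thmblank}[Chen--Hacon \cite{CH01}]
Among smooth complex projective varieties $X$, those birational to abelian varieties are exactly those with $P_1(X)=P_2(X)=1$ and $b_1(X)=2\dim X$.
\end{thmblank}

In characteristic $p>0$, characterizations involving all plurigenera were found by Hacon, Patakfalvi and Zhang \cite{HP16,HPZ19}, and effective ones for surfaces by Ferrari \cite{Fer19} and Baudin--Martin \cite{BM26}. Baudin \cite[Theorem A]{Bau25b} proved an effective statement in all dimensions for ordinary abelian varieties. It requires the Albanese morphism to be separable, and he shows that this holds when $P_4(X)=1$ or $P_p(X)\leq p-1$. We give a shorter proof, in which none of these extra conditions is needed.

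\begin{thmletter}\label{thmA}
Let $X$ be a normal proper variety over an algebraically closed field of characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item $X$ has a birational morphism to an ordinary abelian variety;
\item $S^0(X,\omega_X)\neq 0$, $P_2(X)=1$ and $b_1(X)=2\dim X$.
\end{enumerate}
When they hold, $\alb_X$ is birational, and in particular separable.
\end{thmletter}

\begin{remblank}
In the setting of Theorem~\ref{thmA}, this confirms the expectation stated in \cite{Bau25b} that $P_2(X)=1$ implies separability. Condition (1) is phrased there as ``$X$ is birational to an ordinary abelian variety''. For smooth $X$ the two phrasings are equivalent, by Weil's extension theorem. For singular $X$, the implication (1)$\Rightarrow$(2) is only true with a morphism (Example~\ref{ex}).
\end{remblank}

The same argument gives the version without a condition on $b_1$, which is \cite[Theorem D]{Bau25b}.

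\begin{thmletter}\label{thmB}
Let $X$ be as above, with an effective Weil divisor $\Delta$ such that $S^0(X,\omega_X(\Delta))\neq 0$ and $P_2(X,\Delta)=1$. Then:
\begin{enumerate}
\item $\Alb(X)$ is ordinary, and $\alb_X$ is surjective with connected fibers;
\item if $P_p(X,\Delta)\leq p-1$, then $\alb_X$ is separable and $\alb_{X,*}\cO_X=\cO_{\Alb(X)}$.
\end{enumerate}
\end{thmletter}

We do not treat the other results of \cite{Bau25b}, which concern non-ordinary Albanese varieties, characteristic zero, and Frobenius stable Kodaira dimension zero.

\subsection{Ideas of the proof}

The proof in \cite{Bau25b} rests on the Fourier--Mukai equivalence between Cartier crystals and $V$-crystals \cite{Bau25a}, and on a duality between Cartier crystals and \'etale sheaves. It also uses test modules and, for separability, foliations and the Iitaka fibration. We use none of these. Our main tool is the splitting of $F^e_*\cO_A$ into the $p^e$-torsion line bundles on an ordinary abelian variety $A$, which is also the basis of the work of Sannai and Tanaka \cite{ST16}. It lets us expand a section $t$ twisted by $L\in\Pic^0(A)$ in a finite ``Fourier series''
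\[ t=\sum_{\alpha^{q}\cong L}t_\alpha^{\,q}\qquad(q=p^e), \]
where $t_\alpha$ is a section twisted by $\alpha$.

Let $V\inc\Pic^0(A)$ be the set of twists for which $\omega_X$ has a section. As in Ein--Lazarsfeld \cite{EL97}, the condition $P_2(X)=1$ makes $V\cap -V$ finite. A length count then shows that $A=\Alb(X)$ is ordinary, and it remains to rule out two kinds of covers.
\begin{enumerate}
\item \emph{Separable covers.} Like Baudin, we follow Pareschi's plan \cite{Par12}: given a component $W$ of $V$, find points of $V$ in $-W$. The expansion does most of the work. It shows that $W$ is a translate of an abelian subvariety, and that along the corresponding fibration $t$ is a $q$-th power for arbitrarily large $q$. Hence $t$ is invertible there, and we can pass from $L$ to $L^{-1}$.
\item \emph{Inseparable covers.} If $s$ is a canonical form fixed by the Cartier operator, inseparability forces the Parseval-type identity $\sum_\alpha s_\alpha s_{-\alpha}=0$. Since $s_0=s$, another term must be non-zero. This gives a unit on the complement of $\dv(s)$, and its logarithmic derivative leads to a second bicanonical section.
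\end{enumerate}

The second argument appears to be new, as does the use of the expansion in the first. Several other ingredients are known, and are reproved here because short proofs are available. Lemma~\ref{nonvanishing} follows from the generic vanishing theorem of Hacon--Patakfalvi \cite{HP16}; our proof adapts Hacon's method \cite{Hac04} and the regularity argument of Keeler \cite{Kee08}. Lemma~\ref{cosets} is essentially a special case of a theorem of Pink--R\"ossler \cite{PR04}, proved by the stabilizer count familiar from work on the Manin--Mumford conjecture. Proposition~\ref{structure} is an elementary counterpart of the results on support loci in \cite{HP16,Bau25a}. Finally, the idea of moving the problem to a Cartier module on a finite cover of $A$ is from \cite{Bau25b}, \'etale covers of $p$-power degree play a related role in \cite{HPZ19}, and the use of forms with poles on the canonical divisor goes back to Kawamata--Viehweg \cite{KV80}.

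\subsection{Notations}
\begin{itemize}
\item The base field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, $F$ is the absolute Frobenius, and $q=p^e$ with $e\geq1$.
\item We write $P_m(X,\Delta)=h^0(X,\cO_X(m(K_X+\Delta)))$ and $P_m(X)=P_m(X,0)$.
\item $A$ is an abelian variety of dimension $g$, with dual $\hA$ and normalized Poincar\'e bundle $\cP$. Closed points of $\hA$ are identified with line bundles, and the group law is written additively. The group of closed $n$-torsion points is $\hA[n]$. Thus $A$ is ordinary when $\hA[p]$ has $p^g$ elements.
\item For a coherent sheaf $\cM$ on $A$, we have the closed subset
\[ V(\cM)=\{\alpha\in\hA \mid H^0(A,\cM\otimes\alpha)\neq0\}. \]
\item Standard facts on abelian varieties are taken from \cite{Mum08}. We also use that the Albanese morphism $a\colon X\to A$ of a normal proper variety induces an injection $a^*\colon \hA(k)\to\Pic(X)$, and that $b_1(X)=2g$ (see \cite{Kle05,LS21}).
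\end{itemize}

\section{Preliminaries}

\subsection{Cartier modules}\label{sec:cartier}

\begin{defn}
A \emph{$q$-Cartier module} is a coherent sheaf $\cM$ with a linear map $C\colon F^e_*\cM\to\cM$, so that $C(f^qm)=fC(m)$. We omit $q$ when $q=p$. The module is \emph{nilpotent} if an iterate of $C$ vanishes. It is \emph{reduced} if for every germ $m\neq0$ there is a germ of function $f$ with $C(fm)\neq0$.
\end{defn}

A reduced module is also reduced for each iterate of $C$. In particular, it is not nilpotent unless it is zero.

Every Cartier module $\cM$ has a reduced quotient, as follows (compare \cite{BB11}). The local sections $m$ with $C^n(\cO\cdot m)=0$ form a coherent subsheaf $\cM_n$. We have $\cM_n\inc\cM_{n+1}$ and $C(\cM_{n+1})\inc\cM_n$. For $n\gg0$ the chain is stationary, so
\[ \oM=\cM/\cM_n \]
is a reduced Cartier module. Note that $C^n$ descends to a map $F^n_*\oM\to\cM$.

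On a normal variety $X$, the Cartier operator $C$ acts on rational forms of top degree \cite[\S1.3]{BK05}. It is the Grothendieck trace of $F$, it fixes wedge products of forms $\dlog f=df/f$, and it maps $\omega_X(pD)$ into $\omega_X(D)$ for every Weil divisor $D$. The last property has two consequences. First, $\omega_X(\Delta)$ is a Cartier module for $\Delta\geq0$. Second, a rational form fixed by $C$ has at most simple poles, since $\lceil n/p\rceil<n$ for $n\geq2$.

For $X$ proper we set $S^0(X,\omega_X(\Delta))=\bigcap_n C^n\big(H^0(X,\omega_X(\Delta))\big)$. A $p^{-1}$-linear endomorphism of a finite-dimensional $k$-vector space is either nilpotent or has a non-zero fixed vector \cite[\S14]{Mum08}. So $S^0(X,\omega_X(\Delta))\neq0$ means that $\omega_X(\Delta)$ has a global section $s\neq0$ with $C(s)=s$.

\subsection{Twisted sections on abelian varieties}

Let $\cM$ be a coherent sheaf on $A$. On $\hA$ there is a bounded complex of vector bundles $\cK^\bullet$ which computes the cohomology of $p_1^*\cM\otimes\cP$ along $A$ after any base change. If all its fibers are exact in degrees $<j$, we can assume that it starts in degree $j$, by repeatedly replacing the first two terms with their cokernel. This always applies with $j=0$. It applies with $j=1$ when $V(\cM)=\emptyset$.

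\begin{lem}\label{nonvanishing}
If $\cM$ is a non-nilpotent $q$-Cartier module on $A$, then $V(\cM)\neq\emptyset$.
\end{lem}

\begin{proof}
Fix a very ample $H$, and let $n>g$ be prime to $p$. Since $[n]$ is \'etale and surjective, $\cM'=[n]^*\cM$ is a non-nilpotent $q$-Cartier module. For $m\gg0$ and $0<i\leq g$, Serre vanishing gives
\[ H^i(A,F^{em}_*\cM'\otimes H^{n-i})=H^i(A,\cM'\otimes H^{q^m(n-i)})=0. \]
So $F^{em}_*\cM'\otimes H^n$ is globally generated, by Castelnuovo--Mumford regularity. It has a non-zero map to $\cM'\otimes H^n$, whence $H^0(A,\cM'\otimes H^n)\neq0$.

Let $\mu\colon A\times A\to A$ be the addition. Put $\Lambda=\mu^*H^{-1}\otimes p_1^*H\otimes p_2^*H$, so that $\Lambda\cong(\id\times\lambda)^*\cP$ for a homomorphism $\lambda\colon A\to\hA$. As $([n]\times\id)^*\Lambda\cong\Lambda^n$, we have
\[ \cF:=([n]\times\id)^*(p_1^*\cM\otimes\Lambda\otimes p_2^*H^{-n})\cong p_1^*(\cM'\otimes H^n)\otimes\mu^*H^{-n}. \]
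The K\"unneth formula in the coordinates $(p_1,\mu)$ shows that $H^g(\cF)\neq0$. On the other hand, $[n]_*\cO_A=\bigoplus_{\alpha\in\hA[n]}\alpha$, so
\[ H^g(\cF)=\bigoplus_{\alpha\in\hA[n]}\mathbb{H}^g(A,\lambda_\alpha^*\cK^\bullet\otimes H^{-n}),\qquad\text{where }\lambda_\alpha(x)=\lambda(x)+\alpha. \]
As $\alpha$ ranges over $\hA$, the bundles $\lambda_\alpha^*\cK^j$ are the fibers of one vector bundle on $A\times\hA$. By Serre duality and relative Serre vanishing, for $n\gg0$ we get $H^i(A,\lambda_\alpha^*\cK^j\otimes H^{-n})=0$ for all $i<g$, all $j$ and all $\alpha$. If $V(\cM)$ were empty, $\cK^\bullet$ could be taken in degrees $\geq1$, and then $H^g(\cF)$ would vanish.
\end{proof}

\begin{lem}\label{ordinary}
Let $\cM$ be a Cartier module on $A$ with a global section $s\neq0$ fixed by $C$. If $V(\cM)\cap-V(\cM)$ is finite, then $A$ is ordinary.
\end{lem}

\begin{proof}
Take $\cK^\bullet$ in degrees $\geq0$, and let $\cQ$ be the cokernel of $(\cK^1)^\vee\to(\cK^0)^\vee$. For every finite subscheme $T\inc\hA$,
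\[ \Hom(\cQ,\cO_T)=H^0(A\times T,p_1^*\cM\otimes\cP). \]
In particular, the subscheme $Z$ defined by the annihilator of $\cQ$ has underlying set $V(\cM)$.

View $F^e$ as an isogeny from a Frobenius twist of $A$ to $A$, and let $T$ be the identity component of the kernel of the dual isogeny. Its length is $p^{e(g-r)}$, where $r$ is the $p$-rank of $A$. The pullback of $\cP|_{A\times T}$ by $F^e\times\id$ is trivial. So, by the projection formula, $s\in H^0(A,F^e_*\cM)$ extends to a section of $p_1^*F^e_*\cM\otimes\cP$ on $A\times T$. Applying $C^e$, we extend $C^e(s)=s$ to a section of $p_1^*\cM\otimes\cP$ on $A\times T$. The corresponding map $\cQ\to\cO_T$ is non-zero modulo the maximal ideal, hence surjective. Thus $T\inc Z$. As $T=-T$, the finite scheme $Z\cap-Z$ contains $T$ for every $e$. This forces $r=g$.
\end{proof}

\subsection{Ordinary abelian varieties}\label{sec:ord}

In this subsection $A$ is ordinary. Then $F^e$ is a torsor under a diagonalizable group scheme, and the eigensheaf decomposition reads $F^e_*\cO_A=\bigoplus_{\alpha\in\hA[q]}\alpha$ (see also \cite{ST16}). Tensoring with a $q$-th root of $L\in\hA$ gives
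\[ F^e_*L=\bigoplus_{q\alpha=L}\alpha. \]
Concretely, fix isomorphisms $\alpha^{\otimes q}\cong L$ and local generators $u_\alpha$ of $\alpha$. Then the elements $x_\alpha=u_\alpha^q$ are local generators of $L$ which form a basis of $L$ over $\cO_A^q$. Likewise, the $x_\alpha^{-1}$ form a basis of $L^{-1}$.

For a $q$-Cartier module $\cM$ and $t\in H^0(A,\cM\otimes L)$, we define the \emph{components} of $t$ by
\[ t_\alpha=C(t/x_\alpha)\otimes u_\alpha\in H^0(A,\cM\otimes\alpha)\qquad(q\alpha=L). \]
They do not depend on the choice of $u_\alpha$. Since the $x_\alpha^{-1}$ form a basis,
\begin{equation}\label{detect}
\text{if $\cM$ is reduced and $t\neq0$, then $t_\alpha\neq0$ for some $\alpha$.}
\end{equation}

Let $\phi\colon F_*\cO_A\to\cO_A$ be the projection onto the trivial summand, so that $\phi(1)=1$. As $\Hom(\alpha,\cO_A)=0$ for $\alpha\neq0$, the iterate $\phi^e$ is the analogous projection for $F^e_*\cO_A$. Taking $L=\cO_A$, we therefore have
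\begin{equation}\label{expansion}
f=\sum_{\alpha\in\hA[q]}f_\alpha^q\,x_\alpha,\qquad f_\alpha=\phi^e(f/x_\alpha),
\end{equation}
for all local functions $f$. If $E/k(A)$ is a finite separable extension, the $x_\alpha$ are also a basis of $E$ over $E^q$. So $\phi$ extends to a $p^{-1}$-linear map $E\to E$, and \eqref{expansion} holds for all $f\in E$.

\begin{lem}\label{cosets}
Let $Z\inc\hA$ be a closed subset with $Z\inc qZ$. Then multiplication by $q$ permutes the irreducible components of $Z$, and each of them is a translate of an abelian subvariety.
\end{lem}

\begin{proof}
Suppose by descending induction that $q$ permutes the components of dimension $>w$. A component $W$ of dimension $w$ lies in $qW'$ for some component $W'$. We cannot have $\dim W'>w$, since $qW'$ would then be a component strictly containing $W$. So $W=qW'$ with $\dim W'=w$. There are finitely many components of dimension $w$, so $q$ permutes them too.

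Now fix a component $W$ of dimension $w$. There are arbitrarily large powers $r$ of $q$ with $rW=W$. The map $[r]\colon W\to W$ has degree $r^{2w}$, because $[r]^*$ multiplies an ample class by $r^2$. It factors as the relative Frobenius $W\to W^{(r)}$, of degree $r^w$, followed by the restriction of the Verschiebung $\hA^{(r)}\to\hA$. The latter is an \'etale Galois cover whose group consists of the $r$-torsion points. The degree $r^w$ of $W^{(r)}\to W$ is therefore the number of $r$-torsion points stabilizing $W^{(r)}$, or equivalently $W$. If the stabilizer of $W$ has dimension $w'$ and $c$ connected components, this number is at most $c\,r^{w'}$. Hence $w'\geq w$, and $W$ is a translate of the identity component of its stabilizer.
\end{proof}

\begin{prop}\label{structure}
\begin{enumerate}
\item If $\cM$ is a reduced $q$-Cartier module on $A$, then $q$ permutes the irreducible components of $V(\cM)$, and these are translates of abelian subvarieties.
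\item If $\cM$ is any Cartier module on $A$, then $V(\oM)\inc V(\cM)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{detect} we have $V(\cM)\inc qV(\cM)$ in (1), so Lemma~\ref{cosets} applies.

For (2), put $Z=V(\oM)$ and take $n\gg0$. Since $C^n$ descends to $F^n_*\oM\to\cM$, the components for $C^n$ of a section of $\oM\otimes L$ lift to sections of the sheaves $\cM\otimes\alpha$. So \eqref{detect} gives $Z\inc p^n(Z\cap V(\cM))$. Let $W$ be a component of $Z$. Then $p^nW\inc p^n(W'\cap V(\cM))$ for some component $W'$. By (1) we must have $W'=W$, and comparing dimensions gives $W\inc V(\cM)$.
\end{proof}

\section{The main theorems}

\subsection{Separable covers}

In this subsection, $Y$ is a normal proper variety whose Albanese morphism $h\colon Y\to A$ is finite, surjective and separable, and $A$ is ordinary. We regard $E=k(Y)$ as a constant sheaf on $A$, equipped with the operator $\phi$.

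Given an abelian subvariety $\hB\inc\hA$, the dual morphism $A\to B$ is smooth with connected fibers. We write $A_\eta$ and $Y_\eta$ for the generic fibers of $A$ and $Y$ over $B$. Recall that $L\in\hA$ has a non-zero section on $A_\eta$ if and only if it is trivial on $A_\eta$, if and only if $L\in\hB$.

\begin{lem}\label{fibers}
Let $\cN\inc E$ be a non-zero coherent $\cO_A$-module stable under a power of $\phi$. Then $V(\cN)\neq\emptyset$. Every component $W$ of $V(\cN)$ is a translate of an abelian subvariety $\hB$, and every $L\in W$ is trivial on the corresponding $Y_\eta$. In particular, if $V(\cN)$ is finite, then $V(\cN)=\{0\}$.
\end{lem}

\begin{proof}
The module $\cN$ is reduced by \eqref{expansion}, so Lemma~\ref{nonvanishing} and Proposition~\ref{structure} apply. All elements of $W$ are isomorphic on $Y_\eta$, so we may take $L$ outside the other components. Choose $0\neq t\in H^0(A,\cN\otimes L)$ and view it as a rational section of $h^*L$.

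There are arbitrarily large $q=p^e$ such that $\phi^e$ preserves $\cN$ and $q$ maps each component of $V(\cN)$ to itself. For such $q$, formula \eqref{expansion} gives $t=\sum_{q\alpha=L}t_\alpha^{\,q}$. If $t_\alpha\neq0$, then $\alpha$ lies in a component $W'$ of $V(\cN)$. Then $L\in qW'=W'$, so $W'=W$. Thus only $\alpha\in W$ contribute to the sum.

Let $\overline Y$ be the normalization of a reduced irreducible component of the geometric generic fiber of $Y\to B$. The contributing $\alpha$ become isomorphic on $\overline Y$. The global functions on $\overline Y$ form an algebraically closed field, so we can rescale these isomorphisms to make their $q$-th powers compatible with the identifications $\alpha^{\otimes q}\cong L$. On $\overline Y$ we then have
\[ t=\Big(\sum t_\alpha\Big)^q. \]
The divisor of $t$ on $\overline Y$ is thus divisible by arbitrarily large $q$, so it is zero. As $\overline Y\to Y_\eta$ is integral and surjective and $Y_\eta$ is normal, $t$ trivializes $L$ on $Y_\eta$.

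If $W=\{L\}$, then $Y_\eta=Y$. So $h^*L$ is trivial, and $L=0$.
\end{proof}

\begin{prop}\label{separable}
Let $\cN\inc E$ be a $\phi$-stable coherent $\cO_A$-module containing $h_*\cO_Y$. If $V(\cN)\cap-V(\cN)$ is finite, then $h$ is an isomorphism.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{We have $V(\cN)=\{0\}$.}

Let $W=L+\hB$ be a component of $V(\cN)$, and choose $q=p^e$ with $qW=W$. Then $L^{\otimes q}\cong L$ on $A_\eta$. By Lemma~\ref{fibers}, we can trivialize $L$ on $Y_\eta$, which identifies $L|_{A_\eta}$ with a subsheaf $\cL\inc h_*\cO_{Y_\eta}$. The field $E_0=H^0(Y_\eta,\cO_{Y_\eta})$ is finite over $k(B)$, and it is separable over $k(B)$ because $E$ is. Put
\[ \cG=E_0\cdot\cL\inc h_*\cO_{Y_\eta}. \]
As $A_\eta$ is geometrically integral, $k(A)\otimes_{k(B)}E_0$ is a field. So $\cG\cong\cL\otimes_{k(B)}E_0$ is a direct sum of copies of $L|_{A_\eta}$.

We claim that $\phi^e$ preserves $\cG$. Let $\cL^q$ be the $\cO_{A_\eta}$-module generated by the $q$-th powers of local sections of $\cL$. Since $L^{\otimes q}\cong L$ on $A_\eta$, it is the image of $L|_{A_\eta}$ under a second trivialization on $Y_\eta$, so it differs from $\cL$ by a factor in $E_0^\times$. Moreover $E_0=k(B)E_0^q$ by separability. Hence $\cG=E_0^q\cdot\cL^q$ is generated over $\cO_{A_\eta}$ by $q$-th powers of its own local sections. The claim follows from $\phi^e(fm^q)=\phi^e(f)m$.

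Let $\cN'\inc\cN$ consist of the local sections whose restriction to $A_\eta$ lies in $\cG$. It is coherent and $\phi^e$-stable, and $\cN'|_{A_\eta}=\cG\neq0$ because $h_*\cO_Y\inc\cN$. If $\alpha\in V(\cN')$, then $L\otimes\alpha$ has a non-zero section on $A_\eta$, so $\alpha\in-L+\hB=-W$. Therefore
\[ V(\cN')\inc V(\cN)\cap-W\inc V(\cN)\cap-V(\cN) \]
is finite, and Lemma~\ref{fibers} gives $V(\cN')=\{0\}$. So $0\in W$, that is, $W=\hB=-W$. Now $W$ lies in the finite set $V(\cN)\cap-V(\cN)$, whence $W=\{0\}$.

\medskip
\textbf{Step 2:} \emph{If $E\neq k(A)$, then $h$ factors through a non-trivial \'etale cover.}

The Cartier module $\cQ=\cN/\cO_A$ is then non-zero, and it is reduced by \eqref{expansion}. A non-trivial $\alpha\in\hA$ has no cohomology, so $H^0(A,\cQ\otimes\alpha)=H^0(A,\cN\otimes\alpha)=0$ by Step 1. By Lemma~\ref{nonvanishing}, $H^0(A,\cQ)\neq0$. For $t$ in this space, the only component which can be non-zero is $t_0=\phi(t)$. So $\phi$ is injective on $H^0(A,\cQ)$ by \eqref{detect}, and has a fixed vector $t\neq0$.

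Near any point of $A$, lift $t$ to a section $f$ of $\cN$ and expand it by \eqref{expansion} with $q=p$. Then $f_0-f\in\cO_A$, and $f_\alpha\in\cO_A$ for $\alpha\neq0$. Hence
\[ f-f^p=(f_0-f)^p+\sum_{\alpha\neq0}f_\alpha^p\,x_\alpha\in\cO_A. \]
Any two local lifts differ by an element of $k(A)$. They do not lie in $k(A)$: otherwise they would all lie in $\cO_A$ by normality, and $t$ would be zero. So they generate a single extension of $k(A)$ of degree $p$ inside $E$, and the displayed Artin--Schreier equations show that it is everywhere unramified. This proves the assertion of Step 2.

\medskip
By the Serre--Lang theorem \cite[\S18]{Mum08}, a connected finite \'etale cover of $A$ is an abelian variety. An Albanese morphism cannot factor through a non-trivial one, so $E=k(A)$ and $Y=A$.
\end{proof}

\subsection{The Albanese morphism}

For the next two subsections, $(X,\Delta)$ satisfies the hypotheses of Theorem~\ref{thmB}. We write $a\colon X\to A$ for the Albanese morphism, $K=k(X)$ and $\cM=a_*\omega_X(\Delta)$. Fix a section $s\neq0$ of $\omega_X(\Delta)$ with $C(s)=s$, and let $R\in|K_X+\Delta|$ be its divisor.

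If both $\alpha$ and $-\alpha$ lie in $V(\cM)$, choose $D_\pm\in|K_X+\Delta\pm a^*\alpha|$. Since $P_2(X,\Delta)=1$,
\begin{equation}\label{pair}
D_++D_-=2R.
\end{equation}
There are finitely many possibilities for $D_+$, and $D_+$ determines $\alpha$. So $V(\cM)\cap-V(\cM)$ is finite.

\begin{prop}\label{albanese}
The abelian variety $A$ is ordinary, $a$ is surjective, and every element of $K$ which is separable algebraic over $k(A)$ lies in $k(A)$.
\end{prop}

\begin{proof}
Ordinarity is Lemma~\ref{ordinary}. The image $\os$ of $s$ in $\oM$ is non-zero, since $C^n(s)=s$ for all $n$. By Proposition~\ref{structure}, $V(\oM)\cap-V(\oM)$ is finite. Moreover, a component of $V(\oM)$ through $0$ is an abelian subvariety, so it lies in this finite set and equals $\{0\}$. As $p$ permutes the components, no other component is mapped onto $\{0\}$. Hence $V(\oM)\cap\hA[p]=\{0\}$.

It follows that $\os_\alpha=0$ for $0\neq\alpha\in\hA[p]$, or equivalently that $C(x_\alpha\os)=0$ for these $\alpha$. By \eqref{expansion},
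\begin{equation}\label{linear}
C(f\os)=\phi(f)\,\os
\end{equation}
for every local function $f$ on $A$. So the annihilator $I\inc\cO_A$ of $\os$ is $\phi$-stable, and \eqref{expansion} shows that $I\inc I^p$. By Nakayama's lemma, the stalk of $I$ vanishes at any point of the support of $\os$. This support is therefore all of $A$, and $a$ is surjective.

Let $E$ be the separable closure of $k(A)$ in $K$, and let $h\colon Y\to A$ be the normalization of $A$ in $E$. Then $a$ factors through a surjection $X\to Y$. So $h$ is the Albanese morphism of $Y$, and $\cM$ is a torsion-free $h_*\cO_Y$-module. The subsheaf $\cM_n$ of Section~\ref{sec:cartier} is saturated because $\cM$ is torsion-free. Its generic stalk is an $E$-subspace because $E=k(A)E^{p^n}$. Thus $\oM$ is also a torsion-free $h_*\cO_Y$-module, and the computation giving \eqref{linear} is valid for all $f\in E$ in its generic stalk.

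The sheaf $\cN=\{f\in E\mid f\os\in\oM\}$ is therefore $\phi$-stable, contains $h_*\cO_Y$, and embeds in $\oM$. Proposition~\ref{separable} gives $E=k(A)$.
\end{proof}

\subsection{Separability}

Let $x_1,\dots,x_g\in k(A)$ be the functions $x_\alpha$ of Section~\ref{sec:ord}, for $q=p$ and $L=\cO_A$, attached to a basis of $\hA[p]$. Their monomials with exponents in $\{0,\dots,p-1\}$ can be taken as the $x_\alpha$ for all $\alpha\in\hA[p]$. So the $x_i$ form a $p$-basis of $k(A)$, and $a$ is separable if and only if they remain $p$-independent in $K$. Each $x_i$ is locally a unit times a $p$-th power. Hence the forms $\dlog x_i$ are regular on $A$, and they form a basis of the rational $1$-forms.

For $x\in K^\times$, put $z(x)=x^{-1}\otimes x-1\in K\otimes_{K^p}K$. Then $z(x)^p=0$. Since $(T-1)^{p-1}=1+T+\dots+T^{p-1}$ in characteristic $p$,
\begin{equation}\label{product}
\prod_{i=1}^g z(x_i)^{p-1}=\sum_{\alpha\in\hA[p]}x_\alpha^{-1}\otimes x_\alpha.
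\end{equation}

\begin{prop}\label{birational}
If $\Delta=0$ and $\dim X=g$, then $a$ is birational.
\end{prop}

\begin{proof}
By Proposition~\ref{albanese}, $K/k(A)$ is finite and purely inseparable. Suppose that it is non-trivial, and let $U=X\setminus\Supp R$.

\medskip
\textbf{Step 1:} \emph{There is a non-constant unit on $U$.}

After renumbering, $x_g\in K^p[x_1,\dots,x_{g-1}]$. Modulo $z(x_1),\dots,z(x_{g-1})$ we have $x_i\otimes1=1\otimes x_i$ for $i<g$, hence also for $i=g$. So $z(x_g)$ lies in the ideal generated by these elements, and the product \eqref{product} vanishes. Apply the well-defined additive map $f\otimes f'\mapsto C(fs)\,C(f's)$ from $K\otimes_{K^p}K$ to rational bicanonical forms. We obtain
\[ \sum_{\alpha\in\hA[p]}s_\alpha\,s_{-\alpha}=0. \]
The term $\alpha=0$ is $s^2$. So there is a non-zero $\alpha\in\hA[p]$ with $\pm\alpha\in V(\cM)$. By \eqref{pair}, the divisor $D_+-R$ is supported on $R$. It represents the class $a^*\alpha$, which has order exactly $p$. Thus $p(D_+-R)=\dv(w)$ for a non-constant unit $w$ on $U$.

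\medskip
\textbf{Step 2:} \emph{Construct two fixed forms on a purely inseparable cover of $U$.}

Choose $q=p^e$ with $K\inc K':=k(A)^{1/q}$. Let $A'$ and $X'$ be the normalizations of $A$ and $X$ in $K'$. Then $A'$ is an ordinary abelian variety, and we have a birational morphism $b\colon X'\to A'$ and a finite morphism $\rho\colon X'\to X$. Put $U'=\rho^{-1}(U)$.

The divisor of $w$ on $A'$ is non-zero. Write it as $p^mD$, with $D$ not divisible by $p$. The class of $D$ is torsion, so it lies in the divisible group $\Pic^0(A')$. Hence
\[ D=\dv(u)+pD' \]
for some $u\in K'$ and some divisor $D'$ on $A'$. The form $\dlog u$ has a pole on $A'$, along any component of $D$ whose coefficient is prime to $p$. On the other hand, $b^*D$ vanishes on $U'$, since $w$ is a unit there. So $u$ is locally on $U'$ a unit times a $p$-th power, and $\dlog u$ is regular on $U'$.

Let $x_i'=x_i^{1/q}$ be the $p$-basis of $K'$ corresponding to $x_i$, and write $\dlog u=\sum f_i\dlog x_i'$. Because of the pole on $A'$, some $f_i$ is non-constant, say $f_1$. Then
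\[ \theta_0=\dlog x_1'\wedge\dots\wedge\dlog x_g',\qquad \theta_1=\dlog u\wedge\dlog x_2'\wedge\dots\wedge\dlog x_g'=f_1\theta_0 \]
are sections of $\omega_{U'}$ which are fixed by $C$ and linearly independent over $\bF_p$.

\medskip
\textbf{Step 3:} \emph{Push them down to $X$.}

The Grothendieck trace $\Tr_\rho\colon\rho_*\omega_{X'}\to\omega_X$ commutes with $C$, because traces are compatible with composition \cite{Har66}. For the same reason, $C^e$ on $X'$ factors through $\Tr_\rho$, since $F^e\colon X'\to X'$ factors through $\rho$. So $\Tr_\rho$ is injective on fixed rational forms.

Thus $\Tr_\rho\theta_0$ and $\Tr_\rho\theta_1$ are $\bF_p$-independent fixed forms which are regular on $U$. Their poles on $X$ are at most simple, so they lie in $H^0(X,\omega_X(R))$. This space equals $ks$, because $P_2(X)=1$. Its fixed vectors are $\bF_p\,s$, which is a contradiction.
\end{proof}

The next statement is needed only for part (2) of Theorem~\ref{thmB}.

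\begin{prop}\label{Pp}
If $a$ is not separable, then $P_p(X,\Delta)\geq p$.
\end{prop}

\begin{proof}
Renumber so that $x_1,\dots,x_r$ are $p$-independent in $K$, while $y=x_{r+1}$ lies in $K_1=K^p(x_1,\dots,x_r)$. Write $\dlog y=\sum_{i\leq r}f_i\dlog x_i$ with $f_i\in K_1$. If all the $f_i$ were constant, the Cartier operator on closed $1$-forms would show that they lie in $\bF_p$. Some $x_\alpha$ with $\alpha\neq0$ would then be a $p$-th power in $K$, making $a^*\alpha$ trivial. So we may assume that $f_1\notin k$. For $c\in\bF_p$, put
\[ \xi_c=z(x_1y^c)^{p-1}\,z(x_2)^{p-1}\cdots z(x_r)^{p-1}\in K_1\otimes_{K^p}K_1. \]
The ideal $J$ of the diagonal is generated by $z(x_1),\dots,z(x_r)$, so $J^{r(p-1)+1}=0$. Under $J/J^2\cong\Omega_{K_1/K^p}$, the element $z(x)$ corresponds to $\dlog x$. Hence $\xi_c=(1+cf_1)^{p-1}\xi_0$, where scalars act on the left factor.

The map $\Psi(f\otimes f')=f\,C(f's)^p$ is linear for this action. It sends $x_\alpha^{-1}\otimes x_\alpha$ to $s_{-\alpha}^{\,p}$, which is a global section of $\cO_X(p(K_X+\Delta))$. As in \eqref{product}, each $\xi_c$ is a sum of such tensors, so
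\[ (1+cf_1)^{p-1}\Psi(\xi_0)\in H^0\big(X,\cO_X(p(K_X+\Delta))\big). \]
The function $\Psi(\xi_0)/s^p$ is a $K^p$-linear combination of the inverses of the basis monomials in $x_1,\dots,x_r$, in which the coefficient of $1$ is $1$. So $\Psi(\xi_0)\neq0$. Finally, the $p$ functions $(1+cf_1)^{p-1}=\sum_{j<p}(-cf_1)^j$ are linearly independent over $k$, by Vandermonde's determinant.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{albanese}, $A$ is ordinary, $a$ is surjective, and the finite part of the Stein factorization of $a$ is purely inseparable. This finite part is a homeomorphism, so the fibers of $a$ are connected. If $P_p(X,\Delta)\leq p-1$, then $a$ is separable by Proposition~\ref{Pp}, so the finite part is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (2). The condition on $b_1$ says that $\dim\Alb(X)=\dim X$. So $\Alb(X)$ is ordinary by Proposition~\ref{albanese}, and $\alb_X$ is birational by Proposition~\ref{birational}.

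Conversely, let $a\colon X\to A$ be a birational morphism to an ordinary abelian variety. Rational maps from $A$ to abelian varieties are morphisms, so $a$ is the Albanese morphism and $b_1(X)=2\dim X$. The non-zero form $\dlog x_1\wedge\dots\wedge\dlog x_g$ on $A$ pulls back to a section of $\omega_X$ fixed by $C$, so $S^0(X,\omega_X)\neq0$. Its divisor on $X$ is effective and $a$-exceptional, so $P_2(X)=1$.
\end{proof}

\begin{example}\label{ex}
A singular variety birational to an ordinary abelian variety may have $P_2>1$. Let $\Gamma$ be an ordinary elliptic curve over $k=\overline{\bF}_p$, and blow up the origin of $\Gamma\times\Gamma$. The strict transform of $\Gamma\times\{0\}$ has self-intersection $-1$. Over this field it can be contracted, giving a normal projective surface $X$ \cite[Theorem 2.9]{Art62}. The image of the exceptional curve of the blow-up is a canonical divisor on $X$. It is also the pushforward of the fiber over $0$ of the second projection. Twice this fiber moves in a pencil, so $P_2(X)\geq2$.
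\end{example}

\begin{thebibliography}{Bau25b}

\bibitem[Art62]{Art62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962), 485--496.

\bibitem[Bau25a]{Bau25a} J.~Baudin, \emph{Generic vanishing theory in positive characteristic}, arXiv:2507.00771 (2025).

\bibitem[Bau25b]{Bau25b} J.~Baudin, \emph{Effective characterization of ordinary abelian varieties, and beyond}, arXiv:2510.19706 (2025).

\bibitem[BB11]{BB11} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. 661 (2011), 85--123.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BM26]{BM26} J.~Baudin and G.~Martin, \emph{Enriques' characterization of Abelian surfaces in positive characteristic}, arXiv:2605.20010 (2026).

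\bibitem[CH01]{CH01} J.~A. Chen and C.~D. Hacon, \emph{Characterization of abelian varieties}, Invent. Math. 143 (2001), 435--447.

\bibitem[EL97]{EL97} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[Fer19]{Fer19} E.~Ferrari, \emph{An Enriques classification theorem for surfaces in positive characteristic}, Manuscripta Math. 160 (2019), 173--185.

\bibitem[Hac04]{Hac04} C.~D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HP16]{HP16} C.~D. Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. 138 (2016), 963--998.

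\bibitem[HPZ19]{HPZ19} C.~D. Hacon, Zs.~Patakfalvi and L.~Zhang, \emph{Birational characterization of Abelian varieties and ordinary Abelian varieties in characteristic $p>0$}, Duke Math. J. 168 (2019), 1723--1736.

\bibitem[Kee08]{Kee08} D.~S. Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. 130 (2008), 1327--1336.

\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, in Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

\bibitem[KV80]{KV80} Y.~Kawamata and E.~Viehweg, \emph{On a characterization of an abelian variety in the classification theory of algebraic varieties}, Compositio Math. 41 (1980), 355--359.

\bibitem[LS21]{LS21} B.~Laurent and S.~Schr\"oer, \emph{Para-abelian varieties and Albanese maps}, arXiv:2101.10829 (2021).

\bibitem[Mum08]{Mum08} D.~Mumford, \emph{Abelian varieties}, Tata Institute of Fundamental Research Studies in Mathematics 5, corrected reprint of the second edition, 2008.

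\bibitem[Par12]{Par12} G.~Pareschi, \emph{Basic results on irregular varieties via Fourier--Mukai methods}, in Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 379--403.

\bibitem[PR04]{PR04} R.~Pink and D.~R\"ossler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. 13 (2004), 771--798.

\bibitem[ST16]{ST16} A.~Sannai and H.~Tanaka, \emph{A characterization of ordinary abelian varieties by the Frobenius push-forward of the structure sheaf}, Math. Ann. 366 (2016), 1067--1087.

\end{thebibliography}

\end{document}
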